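\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{question}[definition]{Question}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}

\title{2-Colouring shift-chains by a short induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{shift-chain} is a uniform hypergraph on $[n]$ whose edges, written as increasing tuples, form a chain in the coordinatewise order.
Smith recently answered a question of P\'alv\"olgyi by proving that every shift-chain of uniformity at least $4$ has a $2$-colouring with no monochromatic edge.
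We give a self-contained proof of this theorem in about a page.
It replaces the analysis of Smith's three-stage recolouring algorithm by a single induction, in which a proper partial colouring is extended and no vertex is ever recoloured.
The proof still yields a linear-time algorithm.
\end{abstract}

\maketitle

\section{Introduction} \label{sect:intro}

A vertex colouring of a hypergraph is \emph{proper} if it leaves no edge monochromatic.
Deciding whether two colours suffice, that is, whether the hypergraph has \emph{property B}, is NP-complete~\cite{Lovasz}.
It is therefore of interest to find structural conditions which guarantee such a colouring, and many of these arise in geometry (see the survey~\cite{Survey}).

One such condition was introduced by P\'alv\"olgyi~\cite{Palvolgyi}.
Let $\cH$ be an $r$-uniform hypergraph on $[n] \coloneqq \{1,\ldots,n\}$, and list the vertices of each edge $e$ as $e_1 < \cdots < e_r$.
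Write $e \le f$ when $e_i \le f_i$ for all $i \in [r]$.
We call $\cH$ an \emph{$r$-shift-chain} if this relation orders its edges totally.
Motivated by the problem of decomposing multiple coverings of the plane, P\'alv\"olgyi asked the following in 2010.

\begin{question}[P\'alv\"olgyi~\cite{Palvolgyi}] \label{qu:main}
Is every $r$-shift-chain properly $2$-colourable once $r$ is large enough?
\end{question}

Pach and P\'alv\"olgyi~\cite{PachPalvolgyi} gave a positive answer for the subclass of \emph{special} shift-chains, already for $r \ge 3$.
In the other direction, Ueckerdt~\cite{Ueckerdt} constructed shift-chains of every uniformity which have no $3$-colouring in which each edge sees all three colours.
Question~\ref{qu:main} itself was settled in September 2026 by Smith~\cite{Smith}.

\begin{theorem}[Smith~\cite{Smith}] \label{thm:main}
For every $r \ge 4$, every $r$-shift-chain has a proper $2$-colouring.
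\end{theorem}

Smith's proof, the only earlier one that we know of, builds a greedy colouring and then repairs it by two iterative procedures.
Its analysis consists of three lemmas, which together establish thirteen properties of the intermediate colourings.
Our contribution is a proof of Theorem~\ref{thm:main} with one inductive hypothesis and one short lemma.
It uses no result from~\cite{Smith} or elsewhere.

After an outline and some preliminaries, we state the inductive hypothesis and describe the extension step in Section~\ref{sect:colouring}.
We verify this step and deduce Theorem~\ref{thm:main} in Section~\ref{sect:proof}, and we check the running time in Section~\ref{sect:linear}.

\subsection{Proof outline} \label{sect:outline}

Take $r=4$.
We move along the chain in jumps, from an edge $f$ to the first edge $g$ with $g_1 \ge f_4$.
The inductive hypothesis is that the edges up to $f$ can be properly coloured with some freedom to spare: we may prescribe the first colour change after $f_1$ to occur at \emph{any} vertex $p$ with $f_3 \le p \le f_4$, and the vertices after $p$ all share one colour, which we do not get to choose.
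To obtain a colouring for $g$ with its change at a given vertex $q$, we request a colouring for $f$ with a suitable $p$ and extend it.
We then point to a red and a blue vertex in each edge between $f$ and $g$.

The construction is modelled on the algorithm in~\cite{Smith}, which Smith reports was generated by ChatGPT.
Our jumps are its greedy first stage, our formula for $p$ is a closed form of its second stage, and our choice of colour for the vertices after $q$ plays the role of its third stage.
What is new is the inductive hypothesis.
Because it offers every value of $p$ in advance, a colour change never has to be moved or inserted afterwards.
Hence there are no monochromatic edges to classify, no colour changes to count, and no repair procedures whose side effects and termination must be controlled.

\subsection{Observations about shift-chains} \label{sect:obs}

It is enough to prove Theorem~\ref{thm:main} for $r=4$, by a standard reduction (see~\cite{Smith,Ueckerdt}).
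Indeed, keeping only the first four vertices of every edge of an $r$-shift-chain gives a $4$-shift-chain, and a proper colouring of the latter is proper for the former.
The theorem fails for smaller $r$: a triangle is a $2$-shift-chain, and Fulek found a $3$-shift-chain with no proper $2$-colouring (see~\cite{PachPalvolgyi,Palvolgyi}).

\subsection{Notation}

All intervals are intervals of integers, so that for instance $[a,b) = \{a,\ldots,b-1\}$ and $(a,b] = \{a+1,\ldots,b\}$.
The empty interval counts as monochromatic.
From now on $\cH$ is a $4$-shift-chain, and the words \emph{first} and \emph{last}, applied to edges, refer to the order $\le$.

\subsection*{AI declaration}

The proof and the text of this note were produced by an AI system, starting from~\cite{Smith}.

\section{Our colouring} \label{sect:colouring}

We begin with the inductive hypothesis.

\begin{definition} \label{def:flexible}
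Let $f$ be an edge and let $p \in [f_3,f_4]$.
An \emph{$(f,p)$-colouring} is a $2$-colouring of $[1,f_4]$ such that
\begin{enumerate}[label=(C\arabic*)]
\item no edge $e \le f$ is monochromatic; \label{c:proper}
\item $[f_1,p)$ is monochromatic, and $p$ has the other colour; \label{c:left}
\item $(p,f_4]$ is monochromatic. \label{c:right}
\end{enumerate}
We call $f$ \emph{flexible} if it has an $(f,p)$-colouring for every $p \in [f_3,f_4]$.
\end{definition}

\textbf{The extension step.}
Let $f$ be an edge, suppose that $g$ is the first edge with $g_1 \ge f_4$, and let $q \in [g_3,g_4]$.
Let $h$ be the first edge with $h_4 \ge q$.
Since $f_4 < q \le g_4$, this edge exists and satisfies $f < h \le g$.
Hence
\begin{equation} \label{eqn:p}
p \coloneqq \min\{h_3, f_4\}
\end{equation}
lies in $[f_3,f_4]$.
Call an edge $b$ a \emph{bridge} if $f < b \le g$, $b_1 < p$ and $b_3 = q$.

Given an $(f,p)$-colouring, name its colours red and blue so that $f_4$ is red.
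Extend it to $[1,g_4]$ by colouring $(f_4,q)$ red and $q$ blue, and then colouring $(q,g_4]$ red if $p$ is red and there is a bridge, and blue otherwise.
By \ref{c:left} and \ref{c:right}, the interval $[f_1,g_4]$ now carries one of the following three patterns.
\[
\begin{array}{ll|ccccc}
& & [f_1,p) & p & (p,q) & q & (q,g_4] \\ \hline
\text{(a)} & p \text{ blue} & \text{red} & \text{blue} & \text{red} & \text{blue} & \text{blue} \\
\text{(b)} & p \text{ red, no bridge} & \text{blue} & \text{red} & \text{red} & \text{blue} & \text{blue} \\
\text{(c)} & p \text{ red, some bridge} & \text{blue} & \text{red} & \text{red} & \text{blue} & \text{red}
\end{array}
\]

\section{Proof of correctness} \label{sect:proof}

\begin{lemma} \label{lem:step}
The extension step produces a $(g,q)$-colouring.
In particular, if $f$ is flexible, then so is $g$.
\end{lemma}

\begin{proof}
Conditions \ref{c:left} and \ref{c:right} hold for $(g,q)$ by construction, as $[g_1,q) \subseteq [f_4,q)$ is red.
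The edges up to $f$ keep their colours.
It thus remains to find both colours in each edge $e$ with $f < e \le g$.
Note that $e \subseteq [f_1,g_4]$.

Suppose first that $e < h$.
Then $f_4 \le e_4 < q$, so $e_4$ is red.
We have $e_1 \le h_1 < h_3$, and $e_1 < f_4$ because $e < g$, so $e_1 \in [f_1,p)$.
Hence $e_1$ is blue in patterns (b) and (c).
In pattern~(a), the only blue vertex of $[f_1,f_4]$ is $p$, so $p \in f$ by \ref{c:proper}.
As $f_4$ is red and $p \ge f_3$, we get $p = f_3$, and then $p = h_3$ by~\eqref{eqn:p}.
Now $f_3 \le e_3 \le h_3$ shows that $e_3 = p$ is blue.

Suppose instead that $e \ge h$.
Comparing $e$ with $h$ and $g$ gives
\[
p \le e_3 \le q \le e_4,
\]
and we take the three patterns in turn.
\begin{enumerate}[label=(\alph*)]
\item Here $e_4$ is blue. Both $e_1$ and $e_2$ lie in $[f_1,q)$, whose only blue vertex is $p$, so one of them is red.
\item Again $e_4$ is blue. If $e_3 < q$, then $e_3$ is red. If $e_3 = q$, then $e_1 \ge p$ because $e$ is not a bridge, so $e_1$ is red.
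\item If $e_3 = q$, then $e_3$ is blue and $e_4$ is red. If $e_3 < q$, then $e_3$ is red. In this case any bridge $b$ has $e_3 < b_3$ and hence $e < b$, so $e_1 \le b_1 < p$ and $e_1$ is blue. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cH$ be a $4$-shift-chain on $[n]$.
Add four vertices and the edge $z \coloneqq (n+1,n+2,n+3,n+4)$, giving a shift-chain with last edge $z$.
The first edge of this chain is flexible: given $p$, colour the vertices before $p$ red and the rest blue.
Let $f$ be the last flexible edge.
If $f \ne z$, then $z_1 > f_4$, so there is a first edge $g$ with $g_1 \ge f_4$.
But $g > f$ and $g$ is flexible by Lemma~\ref{lem:step}, a contradiction.
Thus $z$ is flexible, and any $(z,z_4)$-colouring restricts to a proper $2$-colouring of $\cH$.
\end{proof}

\begin{remark}
The argument never compares the second vertices of two edges.
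It therefore applies unchanged to every $4$-uniform hypergraph on $[n]$ whose edges can be listed so that $e_1$, $e_3$ and $e_4$ are all non-decreasing, with $\le$ now denoting the order of the list.
\end{remark}

\subsection{Linear time complexity} \label{sect:linear}

As noted in~\cite{Smith}, distinct edges of a shift-chain have distinct vertex sums.
A $4$-shift-chain on $[n]$ therefore has at most $4n$ edges, and a bucket sort by these sums puts them in order in time $O(n)$.
(For $r>4$, the same sort discards the repetitions created by truncating the edges, in time linear in the size of the input.)

After adding $z$, we unwind the induction in three passes.
A forward pass finds the edges $f^1 < \cdots < f^s = z$, where $f^1$ is the first edge and $f^{k+1}$ is the first edge with $f^{k+1}_1 \ge f^k_4$.
A backward pass sets $p_s \coloneqq z_4$ and computes $p_k$ from~\eqref{eqn:p} with $(f,g,q) = (f^k,f^{k+1},p_{k+1})$.
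A second forward pass starts from the $(f^1,p_1)$-colouring given above and performs the extension steps.
In each pass, step $k$ only needs to scan the edges $e$ with $f^k < e \le f^{k+1}$ and the vertices in $(f^k_4,f^{k+1}_4]$, apart from a constant amount of further work.
These ranges are disjoint for different $k$, so the total time is $O(n)$.

\end{document}
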